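\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\DD{\mathcal D}
\def\gD{\mathcal D^\Gamma}
\def\WW{\mathcal W}
\def\OO{\mathcal O}
\def\dd{\partial}
\def\mm{\mathfrak m}
\def\mn{\mathfrak n}
\def\mq{\mathfrak q}
\def\pp{\mathfrak p}
\def\NN{\mathbb N}
\def\s{\sigma}
\def\Frac{\operatorname{Frac}}
\def\Hom{\operatorname{Hom}}
\def\Sym{\operatorname{Sym}}
\def\rt{\operatorname{rt}}

\title[Fields with commuting operators]{Model companions for fields with commuting operators in arbitrary characteristic}
\author{Claude}
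\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the theory of fields with Lie-commuting and iterative operators has a model companion in every characteristic, with no condition on the Frobenius of the underlying local algebra. This was conjectured by Dobrowolski and Le\'on S\'anchez. Their Jacobi and associativity conditions are not needed either. The companion is stable and eliminates quantifiers once the $p$-th root function is added. We also prove that a companion still exists in the presence of a commuting automorphism; in particular, DCF$_{p,m}$A exists. As an application, we show that fields with commuting operators attached to a product of local algebras have a model companion exactly when there are at most two factors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Derivations, higher derivations and endomorphisms of a field $K$ all arise as coordinates of a homomorphism $K\to\DD\otimes_kK$, where $\DD$ is a finite-dimensional algebra over a base field $k$. Moosa and Scanlon \cite{MS} showed that in characteristic zero such $\DD$-fields have a model companion. In characteristic $p>0$ there is a companion for one derivation, by Wood \cite{Wood}, but not in general: the property of having a $p$-th root in some extension need not be first-order \cite[\S7]{MS}. For local $\DD$, Beyarslan, Hoffmann, Kamensky and Kowalski \cite{BHKK} proved that a companion exists if and only if the Frobenius of $\DD$ kills the maximal ideal.

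\smallskip

These results concern operators with no relations between them. Companions are also known for commuting derivations \cite{McGrail,Pierce}, for Lie-commuting derivations \cite{Yaffe}, and for iterative higher derivations \cite{HK}; see also \cite{Gogolok} for a recent uniform treatment of free and iterative operators. Dobrowolski and Le\'on S\'anchez \cite{DLS} brought Lie-commutation and iterativity together in the notion of a $\gD$-field. When the commutation system $\Gamma$ is \emph{Jacobi-associative} they proved a realisation theorem for separable kernels, and deduced that a companion exists in characteristic zero. In characteristic $p$ their result keeps the Frobenius condition of \cite{BHKK}, unless there are no operators of Lie type. This excludes, for instance, the commuting operators attached to $k[\epsilon]/(\epsilon^{p+1})$. In \cite[Conjecture 6.5]{DLS} they conjectured that, without the Frobenius condition, having a $p$-th root in an extension is still definable and the companion still exists.

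\smallskip

In this paper we prove both parts of the conjecture. We work with \emph{almost commutative} systems $\Gamma$ (Definition~\ref{defsystem}), which include all the Lie-Hasse-Schmidt systems of \cite{DLS}, whether Jacobi-associative or not. For such $\Gamma$, over any base field, we obtain the following.
\begin{itemize}
\item The elements having a $p$-th root in a $\gD$-extension are the solutions of a fixed finite system of linear equations (Corollary~\ref{definable}).
\item The theory of $\gD$-fields has a model companion $\gD$-CF. It is stable, and it eliminates quantifiers after adding the $p$-th root function (Theorems~\ref{companion} and~\ref{stable}).
\item The theory of $\gD$-fields with a commuting automorphism has a model companion $\gD$-CFA, which is simple (Theorem~\ref{cfa}).
\end{itemize}
The last statement was anticipated in the introduction of \cite{DLS}. It was known for commuting derivations in characteristic zero \cite{LS}, and for one derivation in characteristic $p$ by Ino and Le\'on S\'anchez \cite{ILS}, who build on Chatzidakis' work on separably closed fields. The case of several commuting derivations in characteristic $p$, that is, the existence of DCF$_{p,m}$A, is posed as a question in \cite{ILS}.

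\smallskip

There are two algebraic ingredients. In Section~\ref{secroots} we show that the obvious linear obstructions to adjoining a $p$-th root are the only ones. It follows that every extension of an existentially closed $\gD$-field is separable. In Section~\ref{seckernels} we show that every finitely generated separable extension is the principal realisation of a finite kernel, provided the operators are given suitable \emph{weights}. Comparable finiteness statements for derivations are in \cite[\S III.2]{Kolchin} and \cite[\S3]{ILS}. The accompanying realisation theorem is a weighted variant of \cite[Theorem 5.20]{DLS}. Its proof uses the least common multiple argument of \cite{Pierce} and \cite{DLS}, which is in the tradition of Rosenfeld's lemma \cite{Rosenfeld}.

\smallskip

The companions are constructed in Sections~\ref{seccf} and~\ref{seccfa}. In Section~\ref{secfurther} we allow non-local algebras and settle companionability for pairwise commuting operators (Theorem~\ref{classification}). We also show that the first of our two ingredients cannot be bypassed: over an arbitrary $\gD$-field, consistency of a system of equations is not a first-order condition.

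\smallskip

\noindent{\bf Conventions.} We fix a field $k$. Rings are commutative with $1$, except for rings of operators. We write $\NN_0=\{0,1,2,\dots\}$, and e.c.\ stands for existentially closed.

\section{Preliminaries and notation}

Let $\DD$ be a finite-dimensional local $k$-algebra with maximal ideal $\mm$ and residue field $k$. Fix a basis $\epsilon_0=1,\epsilon_1,\dots,\epsilon_m$ with $\epsilon_i\in\mm$ for $i\geq1$, and write $\epsilon_a\epsilon_b=\sum_i\alpha_i^{ab}\epsilon_i$. A \emph{$\DD$-ring} is a $k$-algebra $R$ with a $k$-algebra homomorphism $e:R\to\DD\otimes_kR$ of the form $e(x)=1\otimes x+\sum_{i\geq1}\epsilon_i\otimes\dd_ix$. Thus
\begin{equation}\label{leibniz}
\dd_i(xy)=\dd_i(x)\,y+x\,\dd_i(y)+\sum_{a,b\geq1}\alpha_i^{ab}\,\dd_a(x)\,\dd_b(y).
\end{equation}
We fix positive integers $w_1,\dots,w_m$, called \emph{weights}, such that
\begin{equation}\label{weights}
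w_a<w_i\quad\text{whenever }\alpha_i^{ab}\neq0\text{ with }a,b\geq1,
\end{equation}
and put $W=\max(1,w_1,\dots,w_m)$. Weights exist if the basis is \emph{ranked}, that is, adapted to the powers of $\mm$: if $\mm^{d+1}=0$ and $\epsilon_i\in\mm^{\nu(i)}\setminus\mm^{\nu(i)+1}$, we may take $w_i=d+\nu(i)$.

A $\DD$-structure extends to a polynomial ring with arbitrary values of the $\dd_i$ on the variables. It extends uniquely to localisations, and to tensor products over a $\DD$-field. By \eqref{leibniz}, $\dd_i(c^{-1})$ is a polynomial over $k$ in $c^{-1}$ and the $\dd_ac$ with $w_a\leq w_i$. A \emph{$\DD$-ideal} is an ideal closed under the $\dd_i$; this can be tested on generators.

\subsection{Commutation systems}
For a word $\xi=(i_1,\dots,i_n)$ put $\dd_\xi=\dd_{i_1}\cdots\dd_{i_n}$ and $|\xi|=w_{i_1}+\dots+w_{i_n}$. Let $K$ be a $\DD$-field. The free $\DD$-ring $K[x]_\DD$ is the polynomial ring in the $\dd_\xi x$. Let $\WW_K$ be the left $K$-vector space with basis the $\dd_\xi$. It acts on every $\DD$-ring over $K$, faithfully on $K[x]_\DD$, and it is a ring under composition. The \emph{weight} of an operator is the largest $|\xi|$ occurring in it. A superscript $<n$ on a space of operators denotes its elements of weight less than $n$.

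Expanding $h(xy)=\sum h_{(1)}(x)\,h_{(2)}(y)$ in $K[x,y]_\DD$ defines a cocommutative and coassociative map $\Delta h=\sum h_{(1)}\otimes h_{(2)}\in\WW_K\otimes_K\WW_K$, where both factors are left vector spaces. For $c\in K$, and any choice of representatives,
\begin{equation}\label{bialg}
hc=\sum h_{(1)}(c)\,h_{(2)},\qquad\Delta(hg)=\sum h_{(1)}g_{(1)}\otimes h_{(2)}g_{(2)}.
\end{equation}
By \eqref{leibniz} and \eqref{weights}, if $h$ has weight at most $n$ and $h(1)=0$, then
\begin{equation}\label{connected}
\Delta h-h\otimes1-1\otimes h\in\WW_K^{<n}\otimes\WW_K^{<n}.
\end{equation}
A subspace $N\subseteq\WW_K$ is a \emph{coideal} if it kills $1$ and $\Delta N\subseteq N\otimes\WW_K+\WW_K\otimes N$. In any $\DD$-ring over $K$, the elements killed by a coideal form a subring. If $h\in N$ has weight $n$, the tensor in \eqref{connected} vanishes in $(\WW_K/N)^{\otimes2}$, so
\begin{equation}\label{coideal}
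\Delta h-h\otimes1-1\otimes h\in N^{<n}\otimes\WW_K^{<n}+\WW_K^{<n}\otimes N^{<n}.
\end{equation}

From now on $F$ is a fixed $\DD$-field, and all $\DD$-rings are over $F$.

\begin{definition}\label{defsystem}
A \emph{commutation system} is a set $\Gamma\subseteq\WW_F$ of operators vanishing on $F$ such that the two-sided ideal $I$ generated by $\Gamma$ is a coideal. A \emph{$\gD$-ring} is a $\DD$-ring on which $\Gamma$, and hence $I$, vanishes. We call $\Gamma$ \emph{almost commutative} if, for all $i,j$,
$$[\dd_i,\dd_j]\in I+\WW_F^{<w_i+w_j}.$$
\end{definition}

By \eqref{bialg}, $I$ is a coideal as soon as the $F$-span of $\Gamma$ is one. Fix a commutation system $\Gamma$. An \emph{extension} of a $\gD$-field always means a $\gD$-field extension.

\begin{lemma}\label{localise}
A $\DD$-ring generated, as a ring, by elements killed by $I$ is a $\gD$-ring. A localisation of a $\gD$-ring is a $\gD$-ring.
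\end{lemma}
\begin{proof}
The first claim holds because $I$ is a coideal. For the second, suppose $h\in I$ has least weight among those not vanishing on the localisation. By \eqref{coideal} it acts there as a derivation. It vanishes on the original ring, so it vanishes on the localisation, a contradiction.
\end{proof}

Let $K$ be a $\gD$-field. As $I$ is a coideal that kills $K$, \eqref{bialg} shows that $KI$ is a two-sided ideal of $\WW_K$. Put $A_K=\WW_K/KI=K\otimes_FA_F$. The map $\Delta$ and the filtration by weight descend to $A_K$. By Lemma~\ref{localise},
$$K\{x\}:=K[x]_\DD/(KI\,x)=\Sym_K(A_Kx)$$
is the free $\gD$-ring over $K$. It is a polynomial ring, and $\Delta$ on $A_K$ is again computed by expanding $h(xy)$. The same applies to any set of variables.

\begin{lemma}\label{examples}
The following are the $\gD$-fields of an almost commutative system:
\begin{enumerate}
\item the fields satisfying a commutation system of Lie-Hasse-Schmidt type, in the sense of \cite[\S4.3]{DLS}, that holds on $F$;
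\item the $\DD$-fields over $F=k$ whose operators commute pairwise.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) there are two local algebras $\DD_1,\DD_2$. We merge them into $\DD=\DD_1\times_k\DD_2=k\oplus\mm_1\oplus\mm_2$. Each rule in \cite[Definition 4.15]{DLS} equates two ring homomorphisms $\phi,\psi:R\to\DD_u\otimes\DD_v\otimes R$. These are defined for every $\DD$-ring $R$, and their coordinates lie in $\WW_F$. The same is true in (2), where $\phi=(1\otimes e)\circ e$ and $\psi$ is $\phi$ followed by the flip. Let $\Gamma$ consist of the coordinates of the maps $\phi-\psi$. Its span is a coideal, because
$$(\phi-\psi)(xy)=(\phi-\psi)(x)\,\phi(y)+\psi(x)\,(\phi-\psi)(y).$$
By \cite[Lemma 4.16]{DLS} in case (1), and trivially in case (2), each $[\dd_i,\dd_j]$ acts on $F\{x\}$ as an $F$-linear combination of the $\dd_\ell$. With a ranked basis and $w_i=d+\nu(i)$ we have $w_\ell\leq2d<w_i+w_j$.
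\end{proof}

\subsection{Monomials}\label{monomials}
Assume $\Gamma$ is almost commutative. For $\theta\in\NN_0^m$ put $\dd^\theta=\dd_1^{\theta_1}\cdots\dd_m^{\theta_m}$ and $|\theta|=\sum w_j\theta_j$, and let $1_j$ be the $j$-th unit vector. Order $\NN_0^m$ first by weight and then lexicographically. Permuting the letters of a word changes its image in $A_F$ only by terms of smaller weight. So the $\dd^\theta$ with $|\theta|<n$ span $A_F^{<n}$, and for $c\in F$
\begin{equation}\label{leading}
\dd_j\,c\,\dd^\theta\in c\,\dd^{\theta+1_j}+A_F^{<|\theta|+w_j}.
\end{equation}
For a left ideal $N$ of $A_F$, let $\Lambda(N)$ be the set of $\theta$ with $\dd^\theta\in N+\sum_{\theta'<\theta}F\dd^{\theta'}$. By \eqref{leading} it is closed under adding elements of $\NN_0^m$. We call the elements of $\Lambda(0)$ \emph{reducible}. The $\dd^\theta$ with $\theta$ irreducible form a basis of $A_F$, and hence of every $A_K$.

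\begin{lemma}\label{noetherian}
If $\Gamma$ is almost commutative, then $A_F$ is left Noetherian.
\end{lemma}
\begin{proof}
If $N\subsetneq N'$, take $h\in N'\setminus N$ lying in $\sum_{\theta'\leq\theta}F\dd^{\theta'}$ with $\theta$ least possible. Then $\theta\in\Lambda(N')\setminus\Lambda(N)$. Now apply Dickson's lemma.
\end{proof}

\section{Adjoining $p$-th roots}\label{secroots}

In this section $\operatorname{char}k=p>0$ and $\Gamma$ is an arbitrary commutation system. Let $\gamma_{ij}\in k$ be the coefficient of $\epsilon_i$ in $\epsilon_j^p$. From $e(z^p)=e(z)^p$ and \eqref{weights} we get
\begin{equation}\label{frobenius}
\dd_i(z^p)=\sum_{j\geq1}\gamma_{ij}\,(\dd_jz)^p,\qquad\text{where }\gamma_{ij}=0\text{ unless }w_j<w_i.
\end{equation}
Let $N$ be the kernel of the $F$-linear map $V:\WW_F\to F\{x\}$, $h\mapsto h(x^p)$. It is a left ideal containing $I$, and it kills $p$-th powers in every $\gD$-ring. It is a coideal, since $(V\otimes V)\Delta h=h((xy)^p)=0$ for $h\in N$. By base change, $KN$ is the set of elements of $\WW_K$ that kill $x^p$ in $K\{x\}$. Put
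$$C_K=\{a\in K:\ h(a)=0\text{ for all }h\in N\}.$$
This is a ring between $K^p$ and $K$, hence a field. It can be larger than the field of constants. We call $K$ \emph{strict} if $C_K=K^p$. In characteristic zero we regard every $\gD$-field as strict.

\begin{proposition}\label{disjoint}
If $L$ is an extension of $K$, then $K$ and $C_L$ are linearly disjoint over $C_K$. In particular, every extension of a strict field is separable.
\end{proposition}
\begin{proof}
Otherwise take a shortest relation $\sum a_iz_i=0$ with $a_i\in K$, $a_1=1$, and $z_i\in C_L$ independent over $C_K$. Some $h\in N$ does not kill all the $a_i$; take one of least weight. By \eqref{coideal}, $h(a_iz_i)=h(a_i)z_i$. Since $h(a_1)=0$, applying $h$ gives a shorter nontrivial relation. The last claim follows from $L^p\subseteq C_L$.
\end{proof}

\begin{theorem}\label{roots}
Every $\gD$-field $K$ has an extension $L$ with $C_K\subseteq L^p$. If $\s$ is an $F$-automorphism of $K$ commuting with the operators, then $L$ can be chosen so that $\s$ extends to such an automorphism of $L$.
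\end{theorem}
\begin{proof}
If $c\in k$ is not a $p$-th power in $K$, then $K[t]/(t^p-c)$ with $e(t)=1\otimes t$ and $\s t=t$ is an extension of $K$, by Lemma~\ref{localise}. So we may assume that all $\alpha_i^{ab}$, and therefore all $\gamma_{ij}$, lie in $K^p$. Write $A=A_K$.

\medskip
\noindent{\bf Step 1: the operators that are forced on $p$-th roots.}
Put $\delta_i=\sum_j\gamma_{ij}^{1/p}\dd_j\in A$. By \eqref{frobenius}, $\dd_\xi(x^p)=(\delta_\xi x)^p$ for every word $\xi$. Taking $p$-th roots in the domain $K\{x,y\}$, we see that the $\delta_i$ satisfy \eqref{leibniz} with coefficients $(\alpha_i^{ab})^{1/p}$. Hence $B=\sum_\xi K\delta_\xi$ is a subring of $A$ with $\Delta B\subseteq B\otimes B$.

If $h\in N$, then $h\dd_i(x^p)=h((\delta_ix)^p)=0$, so $h\dd_i\in N$. Thus $C_K$ is closed under the $\dd_i$. On the field $M=C_K^{1/p}\supseteq K$ define $\delta_i(b)=(\dd_i(b^p))^{1/p}$. These maps extend the $\delta_i$ on $K$ and satisfy the same Leibniz rule. If $\sum c_\xi\delta_\xi=0$ in $A$, then $\sum c_\xi^p\dd_\xi$ kills $x^p$, so it kills $C_K$, and so $\sum c_\xi\delta_\xi$ kills $M$. Therefore the ring $B$ acts on $M$, and
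$$\beta(bb')=\sum\beta_{(1)}(b)\,\beta_{(2)}(b')\qquad(\beta\in B,\ b,b'\in M).$$
Our task is to enlarge this to an action of $A$ on a domain containing $M$.

\medskip
\noindent{\bf Step 2: $A$ is a free right $B$-module.}
This is a version of Radford's freeness theorem \cite{Radford}. Call a left $K$-subspace $E\subseteq A$ \emph{admissible} if $B\subseteq E$, $EB\subseteq E$ and $\Delta E\subseteq E\otimes E$. Suppose $E\neq A$ is admissible, and let $\tau=\dd_\xi\notin E$ with $|\xi|$ least. By \eqref{connected} and \eqref{bialg},
\begin{equation}\label{tau}
\Delta\tau-\tau\otimes1-1\otimes\tau\in E\otimes E,\qquad\tau c-c\tau\in E\quad(c\in K).
\end{equation}
It follows that $E+\tau B$ is admissible, and that $\kappa:B\to A/E$, $\beta\mapsto\tau\beta+E$, is left $K$-linear.

We claim that $\kappa$ is injective. Otherwise take $0\neq\beta\in\ker\kappa$ of least weight $n$. We have $\Delta(\tau\beta)\in E\otimes E$, while $\Delta(\tau\beta)\equiv\sum\tau\beta_{(1)}\otimes\beta_{(2)}$ modulo $E\otimes A$. So $\Delta\beta\in\ker\kappa\otimes A$. Also $\Delta\beta-\beta\otimes1\in A^{<n}\otimes A$ by \eqref{connected}. Minimality of $n$ gives $\Delta\beta=\beta\otimes1$, that is, $\beta(xy)=\beta(x)y$. Setting $x=1$ shows that $\beta\in K$. Then $\tau\in E$, a contradiction.

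Starting from $E_0=B$, we obtain admissible spaces $E_n=E_{n-1}\oplus\tau_nB$ with $\tau_nB$ free. Their union is $A$, as there are finitely many words of each weight.

\medskip
\noindent{\bf Step 3: the extension.}
Let $S$ be the quotient of $K\{x_b:b\in M\}$ by the $\DD$-ideal generated by
\begin{equation}\label{relations}
x_{b+b'}-x_b-x_{b'},\quad x_{bb'}-x_bx_{b'},\quad x_1-1,\quad x_{\beta(b)}-\beta x_b\qquad(\beta\in B).
\end{equation}
Let $T$ be a $K$-algebra. If $\Delta E\subseteq E\otimes E$, then $\Hom_K(E,T)$ is a commutative ring under convolution, with unit $h\mapsto h(1)$. A \emph{pairing} on an admissible $E$ is a map $\langle\ ,\ \rangle:E\times M\to T$ such that
\begin{enumerate}
\item[(P1)] $b\mapsto\langle\,\cdot\,,b\rangle$ is a ring homomorphism $M\to\Hom_K(E,T)$;
\item[(P2)] $\langle h\beta,b\rangle=\langle h,\beta(b)\rangle$ for all $\beta\in B$.
\end{enumerate}
These imply $\langle h,c\rangle=h(c)$ for $c\in K$. The $K$-algebra homomorphisms $S\to T$ are exactly the pairings on $A$, with $\langle h,b\rangle$ the image of $hx_b$. The pairings on $B$ are exactly the maps $\iota(\beta(b))$, where $\iota:M\to T$ is a $K$-algebra homomorphism.

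Let $Y$ be a $p$-basis of $M$ over $K$, so that $M=K[t_y:y\in Y]/(t_y^p-y^p)$. Let $E$ and $\tau$ be as in Step 2. We claim that \emph{a pairing on $E$ extends uniquely to $E\oplus\tau B$, with arbitrarily prescribed values $\langle\tau,y\rangle$ for $y\in Y$.} Uniqueness is clear from (P1) and (P2).

For existence, let $E^+=E\oplus K\tau$; by \eqref{tau}, $\Delta E^+\subseteq E^+\otimes E^+$. Let $\phi_y\in\Hom_K(E^+,T)$ extend $\langle\,\cdot\,,y\rangle$ and take the prescribed value at $\tau$. For $h=\sum c_\xi\dd_\xi\in E^+$, the value $\phi_y^p(h)$ is obtained by evaluating the polynomial $h(x^p)\in\Sym_K(Ax)$ at any linear extension of $\phi_y$ to $A$. As $h(x^p)=\sum c_\xi(\delta_\xi x)^p$ and $\delta_\xi\in B$, we get
$$\phi_y^p(h)=\sum c_\xi\,\iota(\delta_\xi y)^p=\sum c_\xi\,\dd_\xi(y^p)=h(y^p).$$
So $y\mapsto\phi_y$ and $c\mapsto(h\mapsto h(c))$ define a ring homomorphism $M\to\Hom_K(E^+,T)$. It restricts to the given pairing on $E$, and we denote it by the same brackets. Now set
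$$\langle h+\tau\beta,b\rangle=\langle h,b\rangle+\langle\tau,\beta(b)\rangle\qquad(h\in E,\ \beta\in B).$$
This is well defined by Step 2, it is bi-additive, and it satisfies (P2). For $c\in K$ put $h'=\tau c-c\tau\in E$. Multiplicativity on $E^+$ gives $\langle\tau,cb\rangle=c\langle\tau,b\rangle+\langle h',b\rangle$. Hence
$$\langle c\tau\beta,b\rangle=\langle\tau,c\beta(b)\rangle-\langle h',\beta(b)\rangle=c\langle\tau\beta,b\rangle,$$
so the extended map is left $K$-linear and agrees with the one on $E^+$. Finally, $\langle\tau\beta,1\rangle=\tau(\beta(1))$ and
$$\langle\tau\beta,bb'\rangle=\sum\langle\tau_{(1)},\beta_{(1)}b\rangle\langle\tau_{(2)},\beta_{(2)}b'\rangle=\sum\langle\tau_{(1)}\beta_{(1)},b\rangle\langle\tau_{(2)}\beta_{(2)},b'\rangle,$$
which gives (P1) by \eqref{bialg}. The claim is proved.

Thus a homomorphism $S\to T$ amounts, naturally in $T$, to a homomorphism $M\to T$ together with arbitrary values for the $\tau_nx_y$. So $S$ is a polynomial ring over $M$, and $L=\Frac S$ is as required.

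Given $\s$, it preserves $C_K$ and extends uniquely to $M$. It fixes the $\gamma_{ij}^{1/p}$, so it commutes with the $\delta_i$. Hence $x_b\mapsto x_{\s b}$ extends $\s$ to an automorphism of $K\{x_b:b\in M\}$ that permutes the relations \eqref{relations}, and this passes to $L$.
\end{proof}

\begin{corollary}\label{definable}
An element of $K$ has a $p$-th root in some extension if and only if it lies in $C_K$. Every e.c.\ $\gD$-field is strict. If $\Gamma$ is almost commutative, there are $h_1,\dots,h_n\in\WW_F$ such that in every $\gD$-field $K$ the set $C_K$ is defined by
$$h_1(x)=\dots=h_n(x)=0.$$
In that case strictness is a first-order property.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{roots} with Lemma~\ref{noetherian}, applied to $N/I$.
\end{proof}

This proves \cite[Conjecture 6.5(1)]{DLS}.

\begin{remark}
For any $\Gamma$, finite generation of $N/I$ as a left ideal is \emph{necessary} for a model companion to exist. Indeed, $C_K=K^p$ in the models of the companion. By compactness, finitely many $h_i\in N$ define $C_K$ in those models, and hence in all $\gD$-fields. Put $N'=I+\sum\WW_Fh_i$. In the $\gD$-domain $\Sym_F((\WW_F/N')x)$ the annihilator of $x$ is $N'$, so $N=N'$. For $\Gamma=\emptyset$ this is the obstruction found in \cite[\S7]{MS}.
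\end{remark}

\section{Solved kernels}\label{seckernels}

In Sections \ref{seckernels} to~\ref{seccfa}, $\Gamma$ is almost commutative and the characteristic is arbitrary.

\subsection{Definitions and notation}
Let $K$ be a $\gD$-field, $\mn$ a well-ordered set, and $R=K\{x_i:i\in\mn\}$. A \emph{derivative} is a pair $v=(\theta,i)\in\NN_0^m\times\mn$. We write $x_v=\dd^\theta x_i$, $|v|=|\theta|$ and $v+\theta'=(\theta+\theta',i)$, and we say that $v+\theta'$ is \emph{above} $v$. We call $v$ reducible if $\theta$ is. Derivatives are well-ordered by comparing first $\theta$, as in \S\ref{monomials}, and then $i$. This order is compatible with adding $\theta'$. Put
$$R_n=K[x_u:|u|\leq n],\qquad R_{<v}=K[x_u:u<v].$$
If $v$ is reducible, then $x_v$ is an $F$-linear combination of earlier $x_u$. So $R$, $R_n$ and $R_{<v}$ are polynomial rings in the $x_u$ they contain with $u$ irreducible. By \eqref{leading} and \eqref{leibniz},
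\begin{equation}\label{triangular}
\dd_jx_v\in x_{v+1_j}+\sum_{|u|<|v|+w_j}Fx_u,\qquad\dd_jR_n\subseteq R_{n+w_j},\qquad\dd_jR_{<v}\subseteq R_{<v+1_j}.
\end{equation}
By Dickson's lemma we can fix $r_0\geq2W$ such that every reducible derivative is above a reducible one of weight at most $r_0$.

Given $r\geq r_0$ and a prime ideal $\mq$ of $R_r$, let $\OO$ be the localisation of $R$ at $R_r\setminus\mq$. It is a $\gD$-ring. Define $\OO_n$ for $n\geq r$, and $\OO_{<v}$ for $|v|>r$, in the same way. The inclusions in \eqref{triangular} remain valid for these rings.

\begin{definition}\label{kernel}
A \emph{solved kernel} of length $2r$ over $K$, where $r\geq r_0$, consists of
\begin{itemize}
\item a prime ideal $\mq$ of $R_r$;
\item a set $\Lambda$ containing all reducible derivatives, which is the set of all derivatives above some family of derivatives of weight at most $r$;
\item for each $v\in\Lambda$ with $r<|v|\leq2r$, an element $f_v\in x_v+\OO_{<v}$, with $f_v=0$ if $v$ is reducible.
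\end{itemize}
We require that the ideal $J_{2r}$ of $\OO_{2r}$ generated by $\mq$ and the $f_v$ satisfy
\begin{enumerate}
\item[(K1)] $\dd_j\mq\subseteq J_{2r}$ for all $j$;
\item[(K2)] $\dd_jf_v\in J_{2r}$ whenever $|v|+w_j\leq2r$.
\end{enumerate}
\end{definition}

By \eqref{leibniz}, it is enough to test (K1) on a set of generators of $\mq\OO_r$.

\subsection{Realisations of solved kernels}

\begin{theorem}\label{realise}
Given a solved kernel, let $J$ be the $\DD$-ideal of $\OO$ generated by $J_{2r}$. Then $\OO/J$ is the polynomial ring over $\Frac(R_r/\mq)$ in the $x_v$ with $v\notin\Lambda$ and $|v|>r$. In particular $\Frac(\OO/J)$ is an extension of $K$, which we call the \emph{principal realisation} of the kernel.
\end{theorem}
\begin{proof}
We define $f_v$ for $v\in\Lambda$ with $|v|>2r$ by recursion. Choose $j$ such that $v-1_j\in\Lambda$, with $v-1_j$ reducible if $v$ is, and put $f_v=\dd_jf_{v-1_j}$. By \eqref{triangular} we still have $f_v\in x_v+\OO_{<v}$, and $f_v=0$ for reducible $v$.

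Let $J'$ be the ordinary ideal generated by $\mq$ and all the $f_v$. Replacing $x_v$ by $f_v$, for irreducible $v\in\Lambda$ of weight greater than $r$, is a triangular change of variables in the polynomial ring $\OO$ over $\OO_r$. Hence $\OO/J'$ has the stated form. Moreover $J'\cap\OO_{<v}$ is generated by $\mq$ and the $f_u$ with $u<v$, and similarly for $J'\cap\OO_n$. It remains to show that $J'$ is a $\DD$-ideal. In view of (K1), we must prove that $\dd_jf_u\in J'$ for all $j$ and $u$.

We use induction on $\omega=u+1_j$. If $|\omega|\leq2r$ this is (K2), so let $|\omega|>2r$. By \eqref{leibniz} and the description of the generators just given, the inductive hypothesis yields:
\begin{enumerate}
\item[(a)] if $|v|>r$ and $v+1_j\leq\omega$, then $\dd_j(J'\cap\OO_{<v})\subseteq J'$;
\item[(b)] if $n\geq r$ and $n+w_j<|\omega|$, then $\dd_j(J'\cap\OO_n)\subseteq J'\cap\OO_{n+w_j}$.
\end{enumerate}
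Let $D=\{j:\omega-1_j\in\Lambda\}$, and put $\phi_j=\dd_jf_{\omega-1_j}$ for $j\in D$. One of the $\phi_j$ is $f_\omega\in J'$. So it suffices to show that they are all congruent modulo $J'$.

Suppose first that $i\neq j$ and $t=\omega-1_i-1_j\in\Lambda$. Then $|t|>2r-2W\geq r$. The element $f_{t+1_i}-\dd_if_t$ lies in $\OO_{<t+1_i}$, and it lies in $J'$ by induction. By (a), $\phi_j\equiv\dd_j\dd_if_t$. Symmetrically, $\phi_i\equiv\dd_i\dd_jf_t$. In $A_F$ the commutator $[\dd_i,\dd_j]$ is a combination of words of weight less than $w_i+w_j$, so $[\dd_i,\dd_j]f_t\in J'$ by (b). Thus $\phi_i\equiv\phi_j$.

Now let $i,j\in D$ be arbitrary. The derivatives $\omega-1_i$ and $\omega-1_j$ are above some $\lambda,\lambda'\in\Lambda$, respectively, of weight at most $r$. The coordinatewise maximum of $\lambda$ and $\lambda'$ has weight at most $2r<|\omega|$. So for some $\ell$ the derivative $\omega-1_\ell$ is above both, and $\ell\in D$. If $\ell\neq i$, then $\omega-1_i-1_\ell$ is above $\lambda$, so $\phi_\ell\equiv\phi_i$ by the previous paragraph. Likewise $\phi_\ell\equiv\phi_j$.
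\end{proof}

\subsection{Separable extensions}
We now prove a converse. To cover automorphisms at the same time, we consider an extension $L$ of $K$ generated, as a $\DD$-field, by $b=(b_i)_{i\in\mn}$ in one of two situations.
\begin{enumerate}
\item[(A)] The set $\mn$ is finite.
\item[(B)] The set $\mn$ is $\NN_0\times\{1,\dots,n\}$, ordered lexicographically. There is an $F$-endomorphism $\s$ of $L$, commuting with the operators, such that $\s K=K$ and $\s b_{(l,i)}=b_{(l+1,i)}$.
\end{enumerate}
In (B), $\s$ acts on derivatives by shifting $l$, and this preserves their order and weight. It acts on $R$, commuting with the operators, by $\s x_v=x_{\s v}$. We call a solved kernel \emph{invariant} if $\s^{-1}\mq=\mq$ in $R_r$, $\s\Lambda\subseteq\Lambda$, and $f_{\s v}=\s f_v$ whenever $f_v$ is defined.

\begin{theorem}\label{structure}
Suppose we are in (A) or (B) and $L/K$ is separable. Then for all large $r$ there is a solved kernel of length $2r$ whose principal realisation is isomorphic to $L$ via $x_i\mapsto b_i$. In (B) the kernel can be chosen invariant.
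\end{theorem}
\begin{proof}
Let $b_v$ be the value of $x_v$ at $b$, and let $L_s=K(b_u:|u|\leq s)$. We will find a set $\Lambda$ as in Definition~\ref{kernel}, with $\s\Lambda\subseteq\Lambda$ in (B), such that for all large $r$:
\begin{enumerate}
\item[(i)] $b_v\in L_r[b_u:u<v]$ for every $v\in\Lambda$ with $|v|>r$;
\item[(ii)] the $b_v$ with $v\notin\Lambda$ and $|v|>r$ are algebraically independent over $L_r$.
\end{enumerate}
This suffices. Let $\mq$ be the ideal of $b$ in $R_r$, and use (i) to choose the $f_v$ so that they vanish at $b$. In (B) we do this for $v\notin\s\Lambda$ and then apply powers of $\s$. By (ii), $J_{2r}$ is the kernel of evaluation at $b$ on $\OO_{2r}$, which gives (K1) and (K2). By (ii) and Theorem~\ref{realise}, evaluation embeds $\OO/J$ in $L$.

\medskip
\noindent{\bf Case 1: characteristic zero.}
Let $\Lambda$ be the set of $v$ with $b_v$ algebraic over $K(b_u:u<v)$. Then (ii) is clear. Let $\lambda\in\Lambda$, and take $g\in R_{<\lambda}[x_\lambda]$ vanishing at $b$ whose formal derivative $g'$ in $x_\lambda$ does not. By \eqref{leibniz} and \eqref{triangular}, $\dd_jg\in g'x_{\lambda+1_j}+R_{<\lambda+1_j}$. Applying further operators, we find
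$$b_{\lambda+\theta}\in K(b_u:u\leq\lambda)[b_u:u<\lambda+\theta]\qquad\text{for all }\theta\neq0.$$
So $\Lambda$ is closed upwards, and under $\s$ in (B). By Dickson's lemma, applied in $\NN_0^m$ or $\NN_0^{m+1}$, it is generated by derivatives of bounded weight. Now (i) follows from the display.

\medskip
\noindent{\bf Case 2: characteristic $p$.}
Let $\Lambda$ be the set of $v$ with $b_v\in KL^p[b_u:u<v]$. Then $Z=\{b_v:v\notin\Lambda\}$ is a $p$-basis of $L$ over $K$. For $n\geq s$ consider the ring
$$Q_s(v,n)=KL_s^p\,[\,b_u^p:|u|\leq n\,]\,[\,b_u:u<v\,].$$
By \eqref{frobenius}, $\dd_j(z^p)$ involves only the $(\dd_az)^p$ with $w_a\leq w_j-1$. Together with \eqref{leibniz} and \eqref{triangular}, this gives
\begin{equation}\label{loss}
\dd_j\,Q_s(v,n)\subseteq Q_s(v+1_j,\ n+w_j-1).
\end{equation}
Every $\lambda\in\Lambda$ has $b_\lambda\in Q_s(\lambda,s)$ for some $s$. By \eqref{loss} and induction,
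\begin{equation}\label{iterate}
b_{\lambda+\theta}\in Q_s\bigl(\lambda+\theta,\ s+|\theta|-\|\theta\|\bigr),\qquad\text{where }\|\theta\|=\theta_1+\dots+\theta_m.
\end{equation}
In particular $\Lambda$ is closed upwards. In (B), the relation $b_\lambda\in Q_s(\lambda,s)$ passes to $\s\lambda$ with the same $s$. So Dickson's lemma gives a single $s$ such that every $v\in\Lambda$ is of the form $\lambda+\theta$ with $|\lambda|\leq s$ and $b_\lambda\in Q_s(\lambda,s)$.

Let $r\geq(W+1)s$. The number $s+|\theta|-\|\theta\|$ in \eqref{iterate} is less than $|v|$ if $\|\theta\|>s$, and is at most $r$ otherwise. In either case
\begin{equation}\label{uniform}
b_v\in KL_r^p[b_u:u<v]\qquad\text{for all }v\in\Lambda.
\end{equation}
This gives (i). It also shows that $L_r=KL_r^p(Z_0)$, where $Z_0=\{b_v:v\notin\Lambda,\ |v|\leq r\}$.

Let $Y$ be a $p$-basis of $K$. As $L/K$ is separable, $Y\cup Z$ is a $p$-basis of $L$. So $Y\cup Z_0$ is a $p$-basis of $L_r$ which stays $p$-independent in $L$. Hence $L/L_r$ is separable, with $p$-basis $Z\setminus Z_0$. A $p$-basis of a separable extension is algebraically independent \cite[Theorem 26.8]{Matsumura}, and this gives (ii).
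\end{proof}

\begin{remark}
The weights matter. Let $\DD=\mathbb F_2[\epsilon]/(\epsilon^3)$ with commuting operators, and consider the generators $y$ and $x=(\dd_1y)^2$ of $\Frac\mathbb F_2\{y\}$. Then $\dd_2^jx=(\dd_1^{j+1}y)^2$. If derivatives are ranked by length, as in \cite{DLS}, every $\dd_1^{j+1}y$ is an inseparable leader, although the extension is separable.
\end{remark}

\section{The model companion $\gD$-CF}\label{seccf}

We use the language of fields with the $\dd_i$ and the scalars from $F$, in which the theory of $\gD$-fields is universal. Inequations can be removed by adding variables. So $K$ is e.c.\ if and only if every finite system of equations from $K\{x_1,\dots,x_n\}$ that is solvable in an extension is solvable in $K$. We need the classical bounds for polynomial ideals.

\begin{fact}[\cite{vdDS,Seidenberg}]\label{bounds}
Fix the number of variables and the number and degrees of the polynomials involved. Each of the following is expressed by a formula of the language of rings in the coefficients, independent of the field: membership in an ideal; primality of an ideal; having a given height; and that given polynomials generate the intersection of an ideal with the subring generated by some of the variables.
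\end{fact}

\begin{theorem}\label{companion}
A $\gD$-field $K$ is e.c.\ if and only if
\begin{enumerate}
\item $K$ is strict, and
\item for every solved kernel $(\mq,\Lambda,(f_v))$ over $K$ in finitely many variables $x_1,\dots,x_n$, some $b\in K^n$ satisfies $g(b)=0$ for all $g\in\mq$.
\end{enumerate}
These conditions are first-order. Hence the theory of $\gD$-fields has a model companion $\gD$-CF.
\end{theorem}
\begin{proof}
($\Rightarrow$) Condition (1) is Corollary~\ref{definable}. For (2), the ideal $\mq$ is finitely generated, and it has a zero in an extension by Theorem~\ref{realise}.

($\Leftarrow$) Suppose a finite system has a solution $b$ in an extension. By Proposition~\ref{disjoint}, the $\DD$-field generated by $b$ is separable over $K$. Apply Theorem~\ref{structure} with $r$ so large that the system lies in $R_r$, and hence in $\mq$. Then (2) gives a solution in $K$.

Condition (1) is first-order by Corollary~\ref{definable}. For (2), fix $n$, $r$ and $\Lambda$. A kernel is described by finitely many generators $g$ of $\mq$, the $f_v$, and multipliers expressing the $\dd_jg$ and $\dd_jf_v$ in (K1) and (K2) as combinations of the $g$'s and $f$'s. All of these lie in $R_{2r}[1/c]$ for a single $c\in R_r\setminus\mq$. Fix the number and degrees of the numerators, the degree of $c$, and the exponents of $c$. The identities then become quantifier-free conditions on the coefficients. The remaining requirements, that $\mq$ be prime and $c\notin\mq$, are covered by Fact~\ref{bounds}. So (2) is an axiom scheme.
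\end{proof}

By Lemma~\ref{examples}, this proves \cite[Conjecture 6.5(2)]{DLS}.

\subsection{Model-theoretic properties}
In characteristic $p$, let $\rt$ be the definable function sending $a\in K^p$ to $a^{1/p}$ and all other elements to $0$. The next result extends theorems of Wood \cite{Wood} and Shelah \cite{Shelah} for one derivation; compare also \cite{BHKK}.

\begin{theorem}\label{stable}
The theory $\gD$-CF eliminates quantifiers, after adding $\rt$ in characteristic $p$. All its completions are stable. It is complete if $F$ is strict, for instance if $F=k$ is perfect.
\end{theorem}
\begin{proof}
The substructures of models are exactly the strict fields, and embeddings between strict fields preserve $\rt$. Let $L_1,L_2$ be extensions of a strict field $K$. Then $L_1\otimes_KL_2$ is a $\gD$-ring by Lemma~\ref{localise}, and it is reduced by Proposition~\ref{disjoint}. Its localisation at a minimal prime is therefore a $\gD$-field amalgamating $L_1$ and $L_2$. Model completeness and amalgamation over substructures give quantifier elimination. If $F$ is strict, it is a substructure of every model, so the theory is complete.

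For stability, let $K\prec U$ be models and $a\in U$. We claim that the substructure generated by $a$ over $K$ is countably generated as a field over $K$. This is clear in characteristic zero. In characteristic $p$, let $L\subseteq U$ be a $\DD$-subfield that is countably generated as a field over $K$. Since $C_K=K^p$, Proposition~\ref{disjoint} gives
$$[C_L:L^p]=[KC_L:KL^p]\leq[L:KL^p]\leq\aleph_0.$$
So the $\DD$-subfield of $U$ generated by $L$ and $C_L^{1/p}$ is again countably generated over $K$. Iterating $\omega$ times proves the claim.

Up to isomorphism over $K$, such a structure with its distinguished element is described by countably many polynomials over $K$. By quantifier elimination there are at most $|K|^{\aleph_0}$ types over $K$.
\end{proof}

\section{The model companion $\gD$-CFA}\label{seccfa}

Let $T_\s$ be the inductive theory of $\gD$-fields with an $F$-automorphism $\s$ commuting with the operators. Theorems~\ref{realise} and~\ref{structure} already apply to it. The remaining difficulty is that, in situation (B), the ideal $\mq$ lives in infinitely many variables. We deal with this by a lemma of pure difference algebra.

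Let $K$ be a field with an automorphism $\s$, and let $P=K[y_{l,i}:l\in\NN_0,\ 1\leq i\leq\mu]$ with $\s y_{l,i}=y_{l+1,i}$. Let $P^{(t)}$ be the subalgebra generated by the variables with $l\leq t$. Let $\mq$ be a prime ideal of $P$ which is \emph{reflexive}, that is, $\s^{-1}\mq=\mq$. Put $\mq^{(t)}=\mq\cap P^{(t)}$, let $\eta(t)$ be its height, and let $E=\Frac(P/\mq)$. For $g\in P$, let $dg$ be the gradient of $g$ reduced modulo $\mq$. Its \emph{leader} is the lexicographically largest $(l,i)$ at which it is nonzero. For a finite set $G\subseteq P^{(t)}$ and an integer $s\geq0$, consider the following conditions.
\begin{enumerate}
\item[(D1)] $G$ generates $\mq^{(t)}$, and the $dg$ with $g\in G$ span a space of dimension $\eta(t)$.
\item[(D2)] There are $g_1,\dots,g_s\in G$ such that the leaders of the $dg_j$ have pairwise distinct second coordinates.
\item[(D3)] $\eta(t+n)=\eta(t)+sn$ for all $n\geq0$.
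\end{enumerate}

\begin{lemma}\label{difference}\
\begin{enumerate}
\item If $E/K$ is separable, then for all large $t$ there are $G$ and $s$ satisfying (D1)--(D3). The set $G$ may be taken to contain any given finite subset of $\mq^{(t)}$.
\item If (D1)--(D3) hold, then $\bigcup_l\s^lG$ generates $\mq P_\mq$.
\item Let $t\geq1$, and let $\pp$ be a prime ideal of $P^{(t)}$ such that $\s(\pp\cap P^{(t-1)})=\pp\cap\s P^{(t-1)}$. Then $\pp=\mq^{(t)}$ for some reflexive prime $\mq$ such that $\eta(n+1)-\eta(n)$ is constant for $n\geq t-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $E_t=\Frac(P^{(t)}/\mq^{(t)})$. Applying $\s$ shows that $\operatorname{trdeg}(E_{t+1}/E_t)$ is non-increasing in $t$. So it is eventually a constant $\delta$, and (D3) holds for large $t$ with $s=\mu-\delta$. Since $E_t/K$ is separable, the Jacobian criterion gives (D1) for any finite generating set of $\mq^{(t)}$.

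Call $i$ \emph{free} if no $dg$ with $g\in\mq$ has a leader of the form $(l,i)$. The $y_{l,i}$ with $i$ free have independent differentials in $\Omega_{E/K}$: a relation between them would, after clearing denominators, be some $dg$ with $g\in\mq$. As $\dim\Omega_{E_t/K}=\operatorname{trdeg}(E_t/K)=\delta t+O(1)$, at most $\delta$ indices are free. This gives (D2) for large $t$.

(2) Let $U_n$ be the $E$-span of the $d(\s^lg)$ with $g\in G$ and $0\leq l\leq n$. Let $U_n'$ be the span of those with $1\leq l\leq n+1$. As $\s$ is injective on $E$, we have $\dim U'_n=\dim U_n$. Therefore
$$\dim U_{n+1}-\dim U_n=\dim U_0/(U_0\cap U_n'),$$
which is non-increasing in $n$. The $d(\s^lg_j)$ have distinct leaders, so $\dim U_n\geq s(n+1)$ for all $n$. Hence every increment is at least $s$, and $\dim U_n\geq\eta(t)+sn=\eta(t+n)$. The localisation of $P^{(t+n)}$ at $\mq^{(t+n)}$ is a regular local ring of dimension $\eta(t+n)$. So the $\s^lg$ with $l\leq n$ span its cotangent space, and thus generate its maximal ideal. Now let $n$ grow.

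(3) This is Cohn's generic prolongation of a difference kernel \cite[Chapter 6]{Cohn}. The fraction fields of $P^{(t)}/\pp$ and $\s P^{(t)}/\s\pp$ both contain that of $\s P^{(t-1)}/(\pp\cap\s P^{(t-1)})$. A free composite over this subfield defines a prime of $P^{(t+1)}$ lying over $\pp$. It satisfies the same hypothesis, with the same increment of transcendence degree. Iterate.
\end{proof}

\begin{theorem}\label{cfa}
The theory $T_\s$ has a model companion $\gD$-CFA. Its models are models of $\gD$-CF, and its completions are simple.
\end{theorem}
\begin{proof}
By Theorem~\ref{roots}, e.c.\ models of $T_\s$ are strict. Let $K\models T_\s$ be strict. Let $\Sigma(a)$ be a finite system of polynomial equations in the $\dd^\theta\s^lx_i$, with tuple of coefficients $a$ from $K$, which is solvable in a model of $T_\s$ extending $K$. We will find a formula $\psi$, true of $a$, such that whenever $K'\models T_\s$ and $K'\models\psi(a')$, the system $\Sigma(a')$ is solvable in a model of $T_\s$ extending $K'$. The e.c.\ models are then axiomatised by $T_\s$, strictness, and all the sentences ``if $\psi(a')$, then $\Sigma(a')$ has a solution''.

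A solution of $\Sigma(a)$ puts us in situation (B), with $L/K$ separable by Proposition~\ref{disjoint}. Theorem~\ref{structure} gives an invariant solved kernel $(\mq,\Lambda,(f_v))$ with $\Sigma(a)\subseteq\mq$. The ring $P=R_r$ is a difference polynomial ring in finitely many variables. Choose $t$, $s$ and $G\supseteq\Sigma(a)$ as in Lemma~\ref{difference}(1). The set
$$\Lambda_0=\{v\in\Lambda\setminus\s\Lambda:\ r<|v|\leq2r\}$$
is finite. By Lemma~\ref{difference}(2), $J_{2r}$ is generated by the $\s^lg$ and $\s^lf_v$ with $g\in G$ and $v\in\Lambda_0$. Write down identities expressing, in terms of these generators, the finitely many elements
$$\dd_jg\quad(g\in G),\qquad\dd_jf_v\quad(v\in\Lambda_0,\ |v|+w_j\leq2r).$$
Choose $c\in P\setminus\mq$ such that the multipliers, and the $f_v$ with $v\in\Lambda_0$, lie in $R_{2r}[1/c]$. Choose $t'>t$ with $c\in P^{(t')}$, and finite sets of generators $G_n$ of $\mq^{(n)}$ for $t\leq n\leq t'$, with $G_t=G$.

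Let $\psi(a')$ say that there exist $G_n$, $c$, $f_v$ and multipliers of the same shape (the same monomials, and the same exponents of $c$), with $\Sigma(a')\subseteq G_t$, such that:
\begin{itemize}
\item $\pp=(G_{t'})$ is a prime ideal of $P^{(t')}$ satisfying the hypothesis of Lemma~\ref{difference}(3), and $c\notin\pp$;
\item $G_n$ generates $\pp\cap P^{(n)}$, and this ideal has height $\eta(t)+s(n-t)$;
\item (D1) and (D2) hold for $G_t$, with gradients reduced modulo $\pp$;
\item the chosen identities hold.
\end{itemize}
This is first-order by Fact~\ref{bounds}, and it is true of $a$.

Suppose $K'\models\psi(a')$, and work over $K'$ with the data provided by $\psi$. By Lemma~\ref{difference}(3), $\pp$ extends to a reflexive prime $\mq'$ satisfying (D1)--(D3). No $\s^lc$ lies in $\mq'$. Put $f_{\s^lv}=\s^lf_v$. By Lemma~\ref{difference}(2), the $\s^lG_t$ generate $\mq'$ locally. So the identities and their images under powers of $\s$ give (K1) and (K2), and we have an invariant solved kernel over $K'$.

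The $\DD$-ideal $J$ of Theorem~\ref{realise} satisfies $\s J\subseteq J$. Thus $\s$ induces an endomorphism of the $\gD$-domain $S=\OO/J$ commuting with the operators, and $\Sigma(a')$ has a solution in $S$. The ideal $\bigcup_l\ker\s^l$ is a prime $\DD$-ideal of $S$, and $\s$ is injective on the quotient. Pass to the fraction field of this quotient, and then to the direct limit along $\s$. The result is a model of $T_\s$ extending $K'$ in which $\Sigma(a')$ has a solution. This proves that the companion exists.

Let $(K,\s)$ be e.c. As $K$ is strict, Theorem~\ref{stable} shows that $\s$ extends to an automorphism of some model of $\gD$-CF containing $K$. Since $K$ is e.c.\ in that model, $K\models\gD$-CF. So $\gD$-CFA is also the model companion of the theory of models of $\gD$-CF with an automorphism. For a stable theory with quantifier elimination, such a companion is simple whenever it exists \cite[\S3]{CP}.
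\end{proof}

Taking $\DD=\mathbb F_p[\epsilon_1,\dots,\epsilon_m]/(\epsilon_1,\dots,\epsilon_m)^2$ with commuting operators, we answer the question from \cite{ILS}.

\begin{corollary}
The theory DCF$_{p,m}$A exists for all $p$ and $m$.
\end{corollary}

\section{Further remarks}\label{secfurther}

\subsection{Commuting operators for non-local algebras}
Let $\DD=\DD_0\times\dots\times\DD_t$, where each $\DD_u$ is a finite-dimensional local $k$-algebra with residue field $k$. Following \cite{MS}, a $\DD$-field is a field $K\supseteq k$ with $k$-algebra homomorphisms $e_u:K\to\DD_u\otimes_kK$ whose residues are endomorphisms $\s_u$ of $K$, with $\s_0$ the identity. We say the operators \emph{commute} if all coordinates of all the $e_u$ commute with one another, as in \cite{Burton}. The following is the commuting counterpart of the classification in \cite{BHKK}. Its negative half is an adaptation of Hrushovski's argument for two commuting automorphisms (see \cite{Kikyo}); a version of that argument with a fixed root of unity appears in \cite{Yanagawa}.

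\begin{theorem}\label{classification}
For any field $k$, the theory of $\DD$-fields with commuting operators has a model companion if and only if $t\leq1$.
\end{theorem}
\begin{proof}
For $t=0$ apply Lemma~\ref{examples} and Theorem~\ref{companion}. Let $t=1$. By taking the direct limit along $\s_1$, we may restrict to models in which $\s_1$ is bijective. In these, $(1\otimes\s_1^{-1})\circ e_1$ has the identity as residue. So they are the same as fields with commuting $(\DD_0\times_k\DD_1)$-operators and a commuting automorphism. The translation preserves existential formulas in both directions, and Theorem~\ref{cfa} applies.

Let $t\geq2$. Fix a prime $\ell\neq\operatorname{char}k$, a primitive $\ell$-th root of unity $\zeta$, and a transcendental $c$. Give $k(\zeta,c)$ the trivial structure $e_u(a)=1\otimes a$, and embed it in an e.c.\ model $K$. Consider the system
$$\s_1x=cx,\quad y^\ell=x+1,\quad z^\ell=dx+1,\quad\s_2y=y,\quad\s_2z=\zeta z,\quad z\neq0.$$
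It has no solution when $d=c^n$ with $n\in\NN_0$. Indeed, in that case $z=\zeta^j\s_1^ny$ for some $j$, so $z$ is fixed by $\s_2$. Let $K^*$ be a nonprincipal ultrapower of $K$ over $\NN_0$, and let $d$ be the class of $(c^n)_n$. Then the system has no solution in $K^*$.

On the other hand $d\notin c^{\mathbb Z}$, so the polynomials $c^ix+1$ and $dc^ix+1$, for $i\in\mathbb Z$, are pairwise coprime. By Kummer theory, the relations $y_i^\ell=c^ix+1$ and $z_i^\ell=dc^ix+1$ present a field extension of $K^*(x)$. Let $\s_1$ send $x,y_i,z_i$ to $cx,y_{i+1},z_{i+1}$. Let $\s_2$ fix $x$ and the $y_i$, and send $z_i$ to $\zeta z_i$. Let the other $\s_u$ fix all these generators. Put $e_u(g)=1\otimes\s_u(g)$ for each generator $g$. This respects the relations, since $c$, $d$ and $\zeta$ carry the trivial structure. Commutation is an equality of ring homomorphisms, and it holds on the generators. We obtain an extension of $K^*$ in which $(x,y_0,z_0)$ is a solution. So $K^*$ is not e.c., and the class of e.c.\ models is not elementary.
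\end{proof}

\subsection{Consistency over fields that are not strict}
One might try to prove Theorem~\ref{companion} without Section~\ref{secroots}, by finding a finite test for the consistency of inseparable kernels. No such test exists.

\begin{example}
Let $\DD=\mathbb F_2[\epsilon]/(\epsilon^3)$ with commuting operators, so that $\dd_1(z^2)=0$ and $\dd_2(z^2)=(\dd_1z)^2$. For $n\geq1$, let $K_n$ be obtained from $\Frac\mathbb F_2\{t\}$ by adjoining independent transcendentals $a_0,\dots,a_{n-1}$. Put $a_n=t^2$, and for $i<n$ put $\dd_1a_i=0$ and $\dd_2a_i=a_{i+1}$. The commutator $[\dd_1,\dd_2]$ is a derivation that kills the generators, so $K_n$ is a $\gD$-field. The system
$$z^2=a_0,\qquad\dd_2z=0$$
has no solution in any extension of $K_n$. Indeed, the first equation forces $\dd_1^nz=t$, and the second then gives $\dd_2t=0$.

In a nonprincipal ultraproduct $K$ of the $K_n$, the elements $a_0,a_1,\dots$ are $2$-independent. Adjoin square roots $z_i$ of the $a_i$, and put $\dd_1z_i=z_{i+1}$ and $\dd_2z_i=0$. This defines an extension of $K$ in which $z_0$ is a solution. So solvability of this system in an extension is not a first-order property of $(K,a_0)$.
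\end{example}

\begin{thebibliography}{99}

\bibitem{BHKK} \"O. Beyarslan, D. Hoffmann, M. Kamensky and P. Kowalski. Model theory of fields with free operators in positive characteristic. Trans. Amer. Math. Soc., 372(8):5991--6016, 2019.

\bibitem{Burton} C. Burton. A basis theorem for rings with commuting operators in characteristic zero. arXiv:2501.19379, 2025.

\bibitem{CP} Z. Chatzidakis and A. Pillay. Generic structures and simple theories. Ann. Pure Appl. Logic, 95:71--92, 1998.

\bibitem{Cohn} R. Cohn. Difference Algebra. Interscience, 1965.

\bibitem{DLS} J. Dobrowolski and O. Le\'on S\'anchez. Fields with Lie-commuting and iterative operators. arXiv:2506.19489, 2025.

\bibitem{vdDS} L. van den Dries and K. Schmidt. Bounds in the theory of polynomial rings over fields. A nonstandard approach. Invent. Math., 76:77--91, 1984.

\bibitem{Gogolok} J. Gogolok. Existentially closed fields with operators in various categories. arXiv:2606.17038, 2026.

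\bibitem{HK} D. Hoffmann and P. Kowalski. Existentially closed fields with $G$-derivations. J. London Math. Soc., 93:590--618, 2016.

\bibitem{ILS} K. Ino and O. Le\'on S\'anchez. The theory DCF$_p$A exists for $p>0$. arXiv:2410.17892, 2024.

\bibitem{Kikyo} H. Kikyo. On generic predicates and automorphisms. RIMS K\^oky\^uroku, 1390:1--8, 2004.

\bibitem{Kolchin} E. Kolchin. Differential Algebra and Algebraic Groups. Academic Press, 1973.

\bibitem{LS} O. Le\'on S\'anchez. On the model companion of partial differential fields with an automorphism. Israel J. Math., 212:419--442, 2016.

\bibitem{Matsumura} H. Matsumura. Commutative Ring Theory. Cambridge University Press, 1986.

\bibitem{McGrail} T. McGrail. The model theory of differential fields with finitely many commuting derivations. J. Symbolic Logic, 65(2):885--913, 2000.

\bibitem{MS} R. Moosa and T. Scanlon. Model theory of fields with free operators in characteristic zero. J. Math. Logic, 14(2), 2014.

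\bibitem{Pierce} D. Pierce. Fields with several commuting derivations. J. Symbolic Logic, 79(1):1--19, 2014.

\bibitem{Radford} D. Radford. Pointed Hopf algebras are free over Hopf subalgebras. J. Algebra, 45:266--273, 1977.

\bibitem{Rosenfeld} A. Rosenfeld. Specializations in differential algebra. Trans. Amer. Math. Soc., 90:394--407, 1959.

\bibitem{Seidenberg} A. Seidenberg. Constructions in algebra. Trans. Amer. Math. Soc., 197:273--313, 1974.

\bibitem{Shelah} S. Shelah. Differentially closed fields. Israel J. Math., 16:314--328, 1973.

\bibitem{Wood} C. Wood. The model theory of differential fields of characteristic $p\neq0$. Proc. Amer. Math. Soc., 40:577--584, 1973.

\bibitem{Yaffe} Y. Yaffe. Model completion of Lie differential fields. Ann. Pure Appl. Logic, 107:49--86, 2001.

\bibitem{Yanagawa} M. Yanagawa. Baumslag--Solitar subgroups obstruct model companions for fields with group actions. arXiv:2609.01996, 2026.

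\end{thebibliography}

\end{document}
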